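\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hn}{{\mathscr H}^{n-1}}
\newcommand{\Leb}[1]{{\mathscr L}^{#1}}
\newcommand{\BV}{BV_{\rm loc}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\NF}{\mathcal N_F}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\mathbin{\llcorner}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A nonautonomous chain rule in $BV$\\ without structural assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper establishes a chain rule for $v(x)=F(x,u(x))$, where $u\in\BV(\R^n;\R^h)$, valid for every Carath\'eodory function $F$ which sends $BV$ maps to $BV$ functions. The model is Vol'pert's theorem \cite[Theorem~3.96]{AFP}: if $F=F(z)$ is Lipschitz and of class $C^1$, then
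\begin{itemize}
\item[(i)] (diffuse part) $\tD v=\nabla F(\tilde u)\tD u$;
\item[(ii)] (jump part) $D^jv=(F(u^+)-F(u^-))\nu_{J_u}\Hn\res J_u$.
\end{itemize}
Ambrosio and Dal Maso \cite{ADM} reached all Lipschitz functions $F(z)$ by differentiating along a subspace which depends on $u$; see \cite{BG} for another proof and \cite{LM} for the validity of the classical formula. For compositions of Lipschitz maps, Maleva and Preiss \cite{MP} showed that the derivative of the outer map can be assigned independently of the inner one. Their result was extended to pointwise Lipschitz maps in \cite{KM}.

When $F$ has only $BV$ or Sobolev regularity in $x$, the known formulas need further hypotheses. Scalar functions $u$ are treated in \cite{DCFV,DC} and, for the divergence of a composition, in \cite{CD2,CDM}. Sobolev maps $u$ are treated in \cite{DCL}, and the case $n=1$ in \cite{CD1}. For $BV$ maps and arbitrary $n$ and $h$, the most general result known to us is due to Ambrosio, Crasta, De Cicco and De Philippis \cite{ACDD}. They assume that $F(\cdot,z)\in\BV$ for all $z$, that $F(x,\cdot)\in C^1$ for a.e.\ $x$, and that:
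\begin{itemize}
\item[(H1)] for some $M$, the function $F(x,\cdot)$ is $M$-Lipschitz for a.e.\ $x$;
\item[(H2)] on compact sets, $\nabla_zF(x,\cdot)$ has a modulus of continuity independent of $x$;
\item[(H3)] for $z,z'$ in a compact set, $|\tD_xF(\cdot,z)-\tD_xF(\cdot,z')|\le\omega(|z-z'|)\lambda$, with $\omega$ a modulus of continuity and $\lambda$ a Radon measure;
\item[(H4)] the least upper bound $\sigma$ of the measures $|D_xF(\cdot,z)|$, $z\in\R^h$, is Radon.
\end{itemize}

We remove the differentiability in $z$ and all four conditions. Suppose only that $v\in\BV$ for every bounded $u\in\BV$. By averaging difference quotients of $F$ over dyadic scales we define Borel fields $\nabla^*_zF(x,z)$ and $\nabla^*_\mu F(x,z)$, the second one relative to an arbitrary Radon measure $\mu$. They do not depend on $u$, and Theorem~\ref{main} states that
\begin{itemize}
\item[(i)] (diffuse part) $\displaystyle\frac{d\tD v}{d\mu}=\nabla^*_\mu F(x,\tilde u)+\nabla^*_zF(x,\tilde u)\frac{d\tD u}{d\mu}$ \ $\mu$-a.e.;
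\item[(ii)] (jump part) $D^jv=(F^+(x,u^+)-F^-(x,u^-))\nu_\Sigma\Hn\res\Sigma$,
\end{itemize}
where $\Sigma=\NF\cup J_u$ and $\NF$ is a rectifiable set determined by $F$. Under (H1) and (H4), still with no differentiability, (i) becomes
\[
\tD v=A(x,\tilde u)\,\sigma+B(x,\tilde u)\,\tD u,\qquad |A|\le1,\quad|B|\le M,
\]
with Borel fields $A$, $B$ depending on $F$ alone (Corollary~\ref{dominated}). We also prove that, under (H1) and (H4), the formula of \cite{ACDD} holds with its original meaning almost everywhere on the set where $\tilde F(x,\cdot)$ is differentiable at $\tilde u(x)$ (Theorem~\ref{classical}). In particular (H3) can be deleted from their theorem. Three examples show why the general statement cannot keep the classical form.

As in \cite{ADM}, the proof of (i) works on lines. We regularize $F$ in $z$ at scale $\eps_k$ and take a slightly shorter step in $x$, with length measured by $\mu$. The error in the chain rule at a single scale need not be small. However, it is an increment of an auxiliary function, and such increments at different scales are almost orthogonal. Their Ces\`aro means therefore tend to zero almost everywhere, whatever $u$ is.

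\section{Notation and preliminary results}

We follow \cite[Chapter~3]{AFP}. For $f\in\BV(\R^n)$ we write $S_f$ for the approximate discontinuity set, $J_f$ for the jump set, and $\tilde f$ for the approximate limit (in the $L^1$ sense), extended by $0$ on $S_f$. The set $S_f$ is countably $\Hn$-rectifiable, $\Hn(S_f\setminus J_f)=0$, and $\tD f=Df\res(\R^n\setminus S_f)$, $D^jf=Df\res J_f$. On an oriented countably $\Hn$-rectifiable set $\Sigma$ the traces $f^\pm$ exist $\Hn$-a.e., and
\begin{equation}\label{jumpf}
Df\res\Sigma=(f^+-f^-)\nu_\Sigma\Hn\res\Sigma .
\end{equation}
Moreover $|Df|$ vanishes on $\{x\notin S_f:\tilde f(x)=0\}$, see \cite[Proposition~3.92]{AFP}.

If $\mu$ is a Radon measure, $d\nu/d\mu$ is the density of the absolutely continuous part of $\nu$. By Besicovitch's theorem it equals $\lim_{r\downarrow0}\nu(B_r(x))/\mu(B_r(x))$ for $\mu$-a.e.\ $x$. Balls are open, and gradients are row vectors.

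\medskip\noindent{\bf Slicing.}
Fix a unit vector $\xi$. For $y\in\xi^\perp$ put $f_y(s)=f(y+s\xi)$ and $S_y=\{s:y+s\xi\in S\}$. We integrate in $y$ with respect to $\Hn$. A Borel set $S$ is \emph{thin} if $S_y$ is at most countable for a.e.\ $y$. Countably $\Hn$-rectifiable sets are thin. By \cite[Theorems~3.103, 3.107, 3.108]{AFP}, if $f\in\BV(\R^n)$ then $f_y\in\BV(\R)$ for a.e.\ $y$, both one-sided limits of $f_y$ at $s$ equal $\tilde f(y+s\xi)$ whenever $y+s\xi\notin S_f$, and
\begin{equation}\label{slice}
D_\xi f=\int Df_y\,dy,\qquad |D_\xi f|=\int|Df_y|\,dy,\qquad \tD_\xi f=\int\tD f_y\,dy .
\end{equation}
In particular $\tD_\xi f$ vanishes on thin sets.

\medskip\noindent{\bf Difference quotients with respect to a measure.}
Every Radon measure $\mu$ can be written as
\[
\mu=\mu\res Z+\int\mu_y\,dy,
\]
where $Z$ is thin and $(\mu_y)$ is a Borel family of nonatomic Radon measures on $\R$. To see this, disintegrate $\mu$ over $\xi^\perp$ \cite[Theorem~2.28]{AFP}, and put in $Z$ the atoms of the conditional measures and a negligible family of lines carrying the singular part of the projection. We fix one such decomposition for each $\mu$ and $\xi$.

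For $x=y+s\xi\notin Z$ and $\delta>0$ let $\tau_\delta x=y+s'\xi$, where $s'>s$ is the least number with $\mu_y((s,s'])=\delta$. If there is none, or if $x\in Z$, let $\tau_\delta x=x$. The map $\tau_\delta$ is Borel, and we set
\[
\Delta^{\mu,\xi}_\delta f(x)=\frac{f(\tau_\delta x)-f(x)}{\delta}.
\]
For $\mu=\Leb n$ this is the usual difference quotient.

It is convenient to parametrize each line by $\mu_y$. Let $m$ be a continuous primitive of $\mu_y$, let $I$ be the interior of $m(\R)$, and put
\[
s(t)=\min m^{-1}(t),\qquad\gamma(t)=y+s(t)\xi\qquad(t\in I).
\]
The function $s$ is strictly increasing and maps $\Leb1\res I$ to $\mu_y$. Thus a Borel property holds $\mu$-a.e.\ outside $Z$ if it holds at $\gamma(t)$ for a.e.\ $y$ and a.e.\ $t\in I$. Also, $\tau_\delta\gamma(t)=\gamma(t+\delta)$ if $\gamma(t)\notin Z$ and $t+\delta\in I$.

Let $\nu=\int\nu_y\,dy$, where the $\nu_y$ are signed measures, possibly with atoms, and $\int|\nu_y|\,dy$ is Radon. Then, for a.e.\ $y$ and a.e.\ $t\in I$,
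\begin{equation}\label{diffnu}
\lim_{\delta\downarrow0}\frac{\nu_y\big((s(t),s(t+\delta)]\big)}{\delta}=\frac{d\nu}{d\mu}(\gamma(t)).
\end{equation}
Indeed, write $\nu=g\mu+\nu\res G$ with $\mu(G)=0$. Uniqueness of disintegration gives $\nu_y=g_y\mu_y+\nu_y\res(G\cup Z)_y$ for a.e.\ $y$. The last measure is singular with respect to $\mu_y$, so the image of its total variation under $m$ is singular with respect to $\Leb1$. Now \eqref{diffnu} is Lebesgue's differentiation theorem. For $\nu=D_\xi f$ we obtain, for a.e.\ $y$ and a.e.\ $t\in I$,
\begin{equation}\label{difff}
\frac{\tilde f(\gamma(t+\delta))-\tilde f(\gamma(t))}{\delta}\to\frac{d\tD_\xi f}{d\mu}(\gamma(t))\qquad\text{as $\delta\downarrow0$ with $\gamma(t+\delta)\notin S_f$.}
\end{equation}

\section{The chain rule}

Throughout, $F\colon\R^n\times\R^h\to\R$ is a Carath\'eodory function: it is measurable in $x$, and continuous in $z$ for a.e.\ $x$. We say that $F$ \emph{acts on $BV$} if $F(\cdot,u(\cdot))\in\BV(\R^n)$ for every bounded $u\in\BV(\R^n;\R^h)$. By Proposition~\ref{necessary} below, every such $F$ satisfies:
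\begin{itemize}
\item[(a)] $F(\cdot,z)\in\BV(\R^n)$ for all $z\in\R^h$;
\item[(L)] for every $R$ there is $M_R$ such that $F(x,\cdot)$ is $M_R$-Lipschitz on $\overline B_R$ for a.e.\ $x\in B_R$.
\end{itemize}
We work under these two conditions, which are weaker than acting on $BV$. Put
\[
\NF=\bigcup_{q\in\Q^h}S_{F(\cdot,q)} .
\]
Outside this countably $\Hn$-rectifiable set the approximate limit $\tilde F(x,z)$ exists for all $z$ and is locally Lipschitz in $z$ (Proposition~\ref{fine}). On $\NF$ we set $\tilde F(x,\cdot)=0$.

We now define the partial derivatives. Fix $\rho\in C_c^\infty(\R^h)$ supported in $B_1$, with $\rho\ge0$ and $\int\rho=1$. A \emph{sequence of scales} is a sequence $(\eps_k)_{k\ge1}\subset(0,1]$ with $\eps_{k+1}\le\eps_k/2$. Given one, put
\[
\ell_k=\log(k+2),\qquad\delta_k=\frac{\eps_k}{\ell_k},\qquad F_k(x,z)=\int\tilde F(x,z-\eps_k\zeta)\rho(\zeta)\,d\zeta,
\]
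\[
a_N^{\mu,\xi}(x,z)=\frac1N\sum_{k=1}^N\Delta^{\mu,\xi}_{\delta_k}[F_k(\cdot,z)](x),\qquad
b_N(x,z)=\frac1N\sum_{k=1}^N\nabla_zF_k(x,z).
\]
The sequence $b_N(x,z)$ is bounded. Hence it converges along integers $N_1<N_2<\cdots$ which are Borel functions of $(x,z)$. This is a standard selection: take for $N_j$ the first $N>N_{j-1}$ at which the first component of $b_N$ is within $1/j$ of its upper limit, and refine in the same way for the other components. Define
\[
\nabla^*_zF=\lim_{j\to\infty}b_{N_j},\qquad
\nabla^*_\mu F\cdot e_i=\lim_{j\to\infty}a^{\mu,e_i}_{N_j}\quad(i=1,\dots,n),
\]
with the value $0$ where the last sequence has no finite limit. Both fields are Borel. The first is locally bounded and independent of $\mu$. It equals $\nabla_z\tilde F(x,z)$ whenever $\tilde F(x,\cdot)$ is differentiable at $z$, since then $\nabla_zF_k(x,z)\to\nabla_z\tilde F(x,z)$.

\begin{theorem}\label{main}
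Let $F$ act on $BV$ and let $\eps_k=2^{-k}$. Then the following holds for every $u\in\BV(\R^n;\R^h)$ such that $v=F(\cdot,u(\cdot))\in\BV(\R^n)$, and in particular for every bounded $u\in\BV(\R^n;\R^h)$.
\begin{itemize}
\item[(i)] (diffuse part) For every Radon measure $\mu$ and every unit vector $\xi$,
\begin{equation}\label{cesaro}
\frac{d\tD_\xi v}{d\mu}=\lim_{N\to\infty}\Big(a^{\mu,\xi}_N(x,\tilde u(x))+b_N(x,\tilde u(x))\frac{d\tD_\xi u}{d\mu}\Big)\qquad\text{$\mu$-a.e.}
\end{equation}
The limits defining $\nabla^*_\mu F$ exist at $(x,\tilde u(x))$ for $\mu$-a.e.\ $x$, and
\begin{equation}\label{diffuse}
\frac{d\tD v}{d\mu}=\nabla^*_\mu F(x,\tilde u(x))+\nabla^*_zF(x,\tilde u(x))\frac{d\tD u}{d\mu}\qquad\text{$\mu$-a.e.}
\end{equation}
\item[(ii)] (jump part) Let $\Sigma=\NF\cup J_u$, with any orientation. Then $\Hn(J_v\setminus\Sigma)=0$ and
\[
D^jv=\big(F^+(x,u^+(x))-F^-(x,u^-(x))\big)\nu_\Sigma\Hn\res\Sigma .
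\]
\end{itemize}
If $F$ satisfies only (a) and (L), statements (i) and (ii) hold for every $u\in\BV$ with $v\in\BV$, for a suitable sequence of scales which is independent of $u$, $\mu$ and $\xi$.
\end{theorem}

Any $\mu$ with $|Du|+|Dv|\ll\mu$ turns \eqref{diffuse} into an identity of measures. Under (H4), a single measure serves for the first term for all $u$.

\begin{corollary}\label{dominated}
Let $F$ satisfy (a), (H1) and (H4). There are Borel maps $A\colon\R^n\times\R^h\to\R^n$ and $B=\nabla_z^*F$, with $|A|\le1$ and $|B|\le M$, such that for every $u\in\BV(\R^n;\R^h)$ we have $v\in\BV(\R^n)$ and
\begin{equation}\label{AB}
\tD v=A(x,\tilde u(x))\,\sigma+B(x,\tilde u(x))\,\tD u .
\end{equation}
\end{corollary}

The next theorem shows that no averaging is needed where $F$ is differentiable in $z$, even if only in the directions used by $u$. Given $u$, $v$ and $\mu$, let $P=d\tD u/d\mu$. Let $E$ be the set of $x\notin\NF\cup S_u\cup S_v$ such that the restriction of $\tilde F(x,\cdot)$ to $\tilde u(x)+P(x)\R^n$ is differentiable at $\tilde u(x)$. Denote its gradient by $\beta(x)\in P(x)\R^n$, and put
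\[
\alpha(x)=\frac{d\tD v}{d\mu}(x)-\beta(x)P(x).
\]
The classical chain rule is the assertion that $\alpha(x)$ is the derivative at $x$ of $F(\cdot,\tilde u(x))$.

\begin{theorem}\label{classical}
Let $F$ satisfy (a) and (L), let $u,v\in\BV$ be as above, and let $\mu$ be a Radon measure. For $\mu$-a.e.\ $x\in E$ the following hold with $z=\tilde u(x)$.
\begin{itemize}
\item[(i)] For each $i$, $\Delta_\delta^{\mu,e_i}[\tilde F(\cdot,z)](x)\to\alpha(x)\cdot e_i$ as $\delta\downarrow0$ through a set of right density one at $0$.
\item[(ii)] If (H1) holds and $\mu=\Leb n$, then $F(\cdot,z)$ is approximately differentiable at $x$, with gradient $\alpha(x)$.
\item[(iii)] If (H1) and (H4) hold, then
\[
\lim_{r\downarrow0}\frac{\tD_xF(\cdot,z)(B_r(x))}{\mu(B_r(x))}=\alpha(x).
\]
\end{itemize}
\end{theorem}

For Sobolev functions these results, together with Lemma~\ref{vBV}, read as follows.

\begin{corollary}
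Let $1\le p\le\infty$. Assume (H1), and that $F(\cdot,z)\in W^{1,p}_{\rm loc}$ with $|\nabla_xF(\cdot,z)|\le g$ a.e., for all $z$ and some $g\in L^p_{\rm loc}$. If $u\in W^{1,p}_{\rm loc}(\R^n;\R^h)$, then $v\in W^{1,p}_{\rm loc}(\R^n)$ and
\[
\nabla v=\nabla^*_{\Leb n}F(x,u)+\nabla^*_zF(x,u)\nabla u\qquad\text{a.e.}
\]
At a.e.\ $x$ such that $F(x,\cdot)$ is differentiable at $u(x)$, the two coefficients are the approximate gradient $\nabla_xF(x,u(x))$ and the gradient $\nabla_zF(x,u(x))$.
\end{corollary}

\begin{remark}[Comparison with \cite{ACDD}]
Assume (a), (H1), (H4), and that $\tilde F(x,\cdot)$ is differentiable for all $x$ outside a Borel set which is $\sigma$-finite for $\Hn$. Let $S$ be the union of this set with $\NF\cup S_u\cup S_v$. Since $|\tD_xF(\cdot,z)|\le\sigma\res(\R^n\setminus S)$ for all $z$, at $\mu$-a.e.\ point of $S$ the pointwise densities of all these measures vanish, as do those of $\tD u$ and $\tD v$. So Theorem~\ref{classical} gives the formulas of \cite[Theorem~3.2]{ACDD} with their original meaning. By \cite[Proposition~4.2]{ACDD}, the differentiability just assumed follows from (H2). Condition (H3) is not used.
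\end{remark}

\begin{remark}[Classical derivatives do not suffice]
Let $n=h=1$, let $c$ be the Cantor function and $d$ the distance from the Cantor set. The function $F(x,z)=\sqrt{(z-c(x))^2+d(x)^2}$ satisfies (a), (H1), (H4) and is smooth in $z$ for a.e.\ $x$. Yet for $u=c$ the function $\tilde F(x,\cdot)$ has a corner at $\tilde u(x)$ for $|Du|$-a.e.\ $x$. At such points we make no claim that the coefficients in \eqref{AB} are unique.
\end{remark}

\begin{remark}[In general no single measure suffices]
Let $\nu_p$ be the law of a number in $[0,1]$ whose binary digits are independent and equal to $0$ with probability $p$. Put $p(z)=\frac12+\frac1{2\pi}\arctan z$ and $F(x,z)=\nu_{p(z)}((-\infty,x])$. These are Lebesgue's singular functions, whose dependence on $p$ is studied in \cite{HY}. If $x\in[0,1)$ has digits $x_k$, then
\[
\nu_p((-\infty,x])=\sum_{k\ge1}x_k\,p\prod_{j<k}p^{1-x_j}(1-p)^{x_j}.
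\]
For $p\in[\frac14,\frac34]$ the first two derivatives of the $k$-th term are bounded by $k^2(3/4)^{k-2}$. Thus (H1) and (H2) hold, and $F$ acts on $BV$ by Lemma~\ref{vBV}. The measures $\tD_xF(\cdot,z)=\nu_{p(z)}$ are concentrated on pairwise disjoint sets, distinguished by the frequency of the digit $0$. Hence they are not all absolutely continuous with respect to one $\sigma$-finite measure. So (H3) and (H4) fail, and \eqref{AB} is impossible with any $\sigma$-finite $\sigma$, already for constant $u$. Theorem~\ref{main} applies.
\end{remark}

\begin{remark}[Condition (H4) cannot be omitted in Theorem~\ref{classical}(iii)]
Go through the dyadic intervals $Q\subset[0,1]$ in order of decreasing length. In each one not covered by the previous supports, place a tent function $\phi_Q$ of height $1$. Take the supports disjoint and of total length less than $1$. Choose $\psi\in C_c^\infty((\frac12,4);[0,1])$ equal to $1$ on $[1,3]$, and put
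\[
F(x,z)=\sum_Q\phi_Q(x)\,|Q|\,\psi\big((x-z)/|Q|\big).
\]
This function is continuous, is smooth in $z$ for every $x$, and satisfies (H1). It also acts on $BV$. Indeed, with $w=x-u$ and variations taken on $[0,1]$, we have $\operatorname{Var}v\le C\operatorname{Var}w+2\sum'|Q|$, the sum being over those $Q$ on which $w$ takes a value in $[|Q|/2,4|Q|]$. On such a $Q$, either $w$ stays in $[|Q|/4,8|Q|]$, or its truncation to this range has variation at least $|Q|/4$. The ranges belonging to different lengths have bounded overlap, so $\sum'|Q|\le C(1+\operatorname{Var}w)$.

Take $u(x)=x$ and $\mu=\Leb1$. Then $v=0$, and $\alpha=0$ outside the supports. Let $x\in(0,1)$ be a density point of their complement. For all large $k$ some $\phi_Q$ with $|Q|=2^{-k}$ has its peak at $x+r$, with $1\le2^kr\le3$. For this $r$ the quotient in (iii) is at least $1/6$.
\end{remark}

We end this section with sufficient conditions for $v\in\BV$. The first is \cite[Lemma~3.7]{ACDD}, without the differentiability assumed there.

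\begin{lemma}\label{vBV}
Let $F$ satisfy (a) and (H1), and let $u\in\BV$. If (H4) holds, then $v\in\BV$ and $|Dv|\le\sigma+M|Du|$. If instead $D_iF(\cdot,z)\ge0$ for all $i$ and $z$, then $v\in\BV$.
\end{lemma}
\begin{proof}
Let $\varrho_\eps$ be mollifiers on $\R^n$. Let $G_\eps$ be obtained by mollifying $F$ in $x$ with $\varrho_\eps$ and in $z$ at scale $\eps$, and put $v_\eps=G_\eps(\cdot,u*\varrho_\eps)$. We have $G_\eps(x,z)\to F(x,z)$ for a.e.\ $x$ and all rational $z$, hence for all $z$ by (H1). Together with (H1) and dominated convergence, this gives $v_\eps\to v$ in $L^1_{\rm loc}$. In the first case $|\nabla v_\eps|\le(\sigma+M|Du|)*\varrho_\eps$. In the second $\partial_iv_\eps\ge-M|Du|*\varrho_\eps$, so $D_iv+M|Du|$ is a nonnegative distribution, hence a measure.
\end{proof}

\section{Fine properties of $F$}

We first extract the regularity contained in the acting condition. The oscillation argument adapts the one of Marcus and Mizel \cite{MM} for autonomous operators. For functions of bounded Jordan variation on an interval, acting conditions and automatic boundedness are studied in \cite{BBKM,Mi}.

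\begin{proposition}\label{necessary}
If $F$ acts on $BV$, then (a) and (L) hold. Moreover, for every bounded $u\in\BV$ and every $R$,
\begin{equation}\label{transl}
\sup_{p\in\R^h,\,|p|\le1}\big|D[F(\cdot,u+p)]\big|(B_R)<\infty .
\end{equation}
\end{proposition}
\begin{proof}
Constant maps give (a). Suppose that (L) fails for some $R$. By continuity in $z$, for every $k$ there are $z_k\ne z_k'$ in $\overline B_R$ such that, with $d_k=|z_k-z_k'|$ and $f_k=F(\cdot,z_k)-F(\cdot,z_k')$, we have $|f_k|>4^kd_k$ on a subset of $B_R$ of positive measure. Subdividing the segment $[z_k,z_k']$, we may assume $d_k\le2^{-k}$. Choose distinct Lebesgue points $x_k$ of $f_k$ in these subsets. Passing to a subsequence, we may assume that $x_k\to x_0$, $x_k\ne x_0$, and $|z_k-z_0|\le2^{-k}$ for some $x_0$, $z_0$.

There are then cubes $Q_k$ centred at $x_k$, with disjoint closures and sides $r_k\le1$, on which the mean of $|f_k|$ exceeds $4^kd_k$. Choose integers $m_k$ with
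\[
2^{-k}\le m_kr_k^{n-1}d_k\le2^{1-k}.
\]
By Fubini's theorem we can find $m_k$ sections of $Q_k$, orthogonal to $e_1$, on each of which $\int|f_k|\,d\Hn\ge4^kd_kr_k^{n-1}$ and $\Hn$-a.e.\ point is a Lebesgue point of $F(\cdot,z_k)$ and $F(\cdot,z_k')$. Let $u$ take the values $z_k$ and $z_k'$ alternately on the resulting slabs, and let $u=z_0$ outside the cubes. Then $u$ is bounded and $|Du|(\R^n)\le\sum_k(1+2n)2^{1-k}<\infty$. But \eqref{jumpf} gives $|Dv|(Q_k)\ge m_k4^kd_kr_k^{n-1}\ge2^k$, a contradiction.

Suppose now that \eqref{transl} fails. Then there are $p$ and $p_k$, with $|p_k-p|\le2^{-k}$, such that the measures $\lambda_k=|D[F(\cdot,u+p_k)]|$ satisfy $\lambda_k(B_R)\to\infty$. By compactness there is $x_0$ with $\sup_k\lambda_k(B_r(x_0))=\infty$ for all $r>0$. The numbers $\lambda_k(\{x_0\})$ vanish if $n\ge2$. They are bounded if $n=1$, because the functions $F(\cdot,u+p_k)$ are then locally uniformly bounded by (a) and (L). So we can choose inductively $1=r_1>r_2>\cdots$ and $k_1<k_2<\cdots$ such that
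\[
\lambda_{k_j}(A_j)\ge1,\qquad A_j=\{r_{j+1}<|x-x_0|<r_j\}.
\]
The map $u+p+\sum_j(p_{k_j}-p)\mathbf 1_{A_j}$ is bounded and belongs to $\BV$. Its composition with $F$ has variation at least $1$ on each $A_j$, again a contradiction.
\end{proof}

From now on $F$ satisfies (a) and (L). The density argument below is the one in \cite[Proposition~4.2]{ACDD}.

\begin{proposition}\label{fine}
\begin{itemize}
\item[(i)] If $x\notin\NF$, the approximate limit $\tilde F(x,z)$ exists for all $z$, and it is $M_R$-Lipschitz on $\overline B_R$ when $|x|<R$. Also $\tilde F(x,\cdot)=F(x,\cdot)$ for a.e.\ $x$.
\item[(ii)] At $\Hn$-a.e.\ point $x$ of an oriented countably $\Hn$-rectifiable set $\Sigma$, the traces $F^\pm(x,z)$ exist for all $z$.
\item[(iii)] If $u$ and $v=F(\cdot,u)$ belong to $\BV$, then $J_v\subset\NF\cup S_u$. Moreover $\tilde v=\tilde F(x,\tilde u)$ outside $\NF\cup S_u\cup S_v$, and $v^\pm=F^\pm(x,u^\pm)$ $\Hn$-a.e.\ on $\Sigma$.
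\end{itemize}
\end{proposition}
\begin{proof}
Statements (i) and (ii) hold for rational $z$. They extend to all $z$ because, by (L), $F(\cdot,q)\to F(\cdot,z)$ in $L^\infty_{\rm loc}$ as $q\to z$.

Let $x\notin\NF\cup S_u$. As $r\downarrow0$, $u(x+r\,\cdot)\to\tilde u(x)$ in measure on $B_1$. By (L), $v(x+r\,\cdot)-F(x+r\,\cdot,\tilde u(x))\to0$ in measure, so $v(x+r\,\cdot)\to\tilde F(x,\tilde u(x))$ in measure. This excludes $x\in J_v$ and identifies $\tilde v(x)$ when $x\notin S_v$. The same argument on half balls identifies $v^\pm$.
\end{proof}

The next lemma chooses the scales. With $\kappa=(\rho,\nabla\rho)$, put
\[
W_k(x,z)=\big(\eps_k^{-1}F_k(x,z),\nabla_zF_k(x,z)\big)=\frac1{\eps_k}\int\tilde F(x,z-\eps_k\zeta)\kappa(\zeta)\,d\zeta .
\]

\begin{lemma}\label{scales}
There is a sequence of scales with the following property. For every bounded $u\in\BV$ there are $w_k\in\BV(\R^n;\R^{1+h})$ such that, for every $R$ and some $C$ independent of $k$,
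\begin{gather}
\eps_{k+1}|Dw_k|(B_R)\le C,\label{sc1}\\
|\tilde w_k(x)-W_k(x,\tilde u(x))|\le C/k\qquad\text{for }x\in B_R\setminus(\NF\cup S_u\cup S_{w_k}).\label{sc2}
\end{gather}
If $F$ acts on $BV$, one can take $\eps_k=2^{-k}$.
\end{lemma}
\begin{proof}
At every $x\notin\NF\cup S_u$ the function $W_k(\cdot,u)$ has approximate limit $W_k(x,\tilde u(x))$, by (L) and Proposition~\ref{fine}(i). It is therefore enough to prove \eqref{sc2} almost everywhere.

If $F$ acts on $BV$, take $w_k=W_k(\cdot,u)$. Then \eqref{transl} gives $|Dw_k|(B_R)\le C/\eps_k$, for any sequence of scales.

In general we argue by induction, starting from $\eps_1=1$. Given $\eps_k$, let $q_k(z)$ be obtained by rounding the coordinates of $z$ down to multiples of $\eps_k/k$, and put
\[
w_k(x)=\frac1{\eps_k}\int F\big(x,q_k(u(x)-\eps_k\zeta)\big)\kappa(\zeta)\,d\zeta .
\]
Then \eqref{sc2} follows from (L). We can write
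\[
w_k=\eps_k^{-1}(F(\cdot,0),0)+\sum_q\big(F(\cdot,q)-F(\cdot,0)\big)\,\psi_q(u),
\]
where $q$ runs over the lattice $(\eps_k/k)\mathbb Z^h$ and $\psi_q(z)=\eps_k^{-1}\int_{\{q_k(z-\eps_k\zeta)=q\}}\kappa(\zeta)\,d\zeta$. The function $\psi_q$ is smooth and vanishes for $|z-q|>1+\sqrt h$. So the sum is finite, and each term is a product of locally bounded $\BV$ functions. Hence $w_k\in\BV$. By the Leibniz rule there is $C_k\ge1$, independent of $u$, such that
\[
|Dw_k|(B_R)\le C_k\big(1+|Du|(B_R)\big)\qquad\text{if }\|u\|_\infty\le k\text{ and }R\le k .
\]
Choose $\eps_{k+1}=\min\{\eps_k/2,1/C_k\}$. For given $u$ and $R$ this yields \eqref{sc1} for all large $k$, and hence for all $k$.
\end{proof}

\section{Proof of the chain rule}

The cancellation between scales is contained in the following law of large numbers. After the estimate of the correlations, its proof is Rajchman's classical argument.

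\begin{lemma}\label{lln}
Let $(\eps_k)$ be a sequence of scales. Let $\theta_k\in BV(\R)$ vanish outside a fixed bounded interval and satisfy
\[
\|\theta_k\|_\infty\le C\ell_k,\qquad\sum_kk^{-3/2}\eps_{k+1}|D\theta_k|(\R)<\infty .
\]
Then $\frac1N\sum_{k=1}^N\big(\theta_k(t+\delta_k)-\theta_k(t)\big)\to0$ for a.e.\ $t$.
\end{lemma}
\begin{proof}
Put $Y_k=\theta_k(\cdot+\delta_k)-\theta_k$ and $X_N=\sum_{k\le N}Y_k$. Then $\|Y_k\|_2^2\le C\ell_k^2$. For $j<k$ a change of variable gives
\[
\Big|\int Y_jY_k\,dt\Big|=\Big|\int\theta_k(t)\big(Y_j(t-\delta_k)-Y_j(t)\big)dt\Big|
\le\|\theta_k\|_\infty\,\delta_k\,|DY_j|(\R)\le C\eps_k|D\theta_j|(\R).
\]
Since $\sum_{k>j}\eps_k\le2\eps_{j+1}$, we obtain
\[
\|X_N\|_2^2\le CN\ell_N^2+C\sum_{j<N}\eps_{j+1}|D\theta_j|(\R)\le CN^{3/2}.
\]
Thus $\sum_i\|X_{i^3}/i^3\|_2^2<\infty$, and $X_{i^3}/i^3\to0$ a.e. Finally, if $i^3\le N<(i+1)^3$, then $|X_N-X_{i^3}|\le Ci^2\log(i+2)=o(i^3)$ a.e.
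\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{necessary}, (a) and (L) hold in both cases of the theorem. Statement (ii) follows from Proposition~\ref{fine}(iii) and \eqref{jumpf}.

For (i), take the scales of Lemma~\ref{scales} and fix $\mu$ and $\xi$. On $Z$ we have $a_N^{\mu,\xi}=0$, and the densities of $\tD_\xi u$ and $\tD_\xi v$ vanish $\mu$-a.e.\ because $Z$ is thin. It remains to prove \eqref{cesaro} at $\gamma(t)$ for a.e.\ $y$ and a.e.\ $t\in I$.

\smallskip\noindent\emph{Choice of the line.}
For $L\in\mathbb N$ let $u^L$ be the composition of $u$ with the nearest point projection onto $\overline B_L$. Let $w_k^L$ be the functions given by Lemma~\ref{scales} for $u^L$. The union $S$ of $Z$, $\NF$, $S_u$, $S_v$ and all the sets $S_{w_k^L}$ is thin. For $L,R\in\mathbb N$ put
\[
\Lambda_k^{L,R}(y)=\eps_{k+1}\big(|D(w_k^L)_y|+\eps_k^{-1}|Dv_y|\big)\big((B_R)_y\big).
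\]
By \eqref{slice} and \eqref{sc1}, $\int\Lambda_k^{L,R}\,dy$ is bounded in $k$. Hence, for a.e.\ $y$,
\begin{equation}\label{goodline}
\sum_kk^{-3/2}\ell_k\Lambda_k^{L,R}(y)<\infty\qquad\text{for all }L,R\in\mathbb N .
\end{equation}
Fix such a $y$, for which in addition $S_y$ is countable and the slicing properties of Section~2 hold for $u$, $v$ and all $w_k^L$. Fix a compact interval $J\subset I$. Since $u_y$ is locally bounded, we can choose $L$ and $R$ with $\gamma(J)\subset B_R$ and $|\tilde u|\le L$ on $\gamma(J)$. Then $u^L$ and $u$ have the same approximate limit on $\gamma(J)\setminus S$. As $\gamma$ is injective, $\gamma^{-1}(S)$ is countable.

\smallskip\noindent\emph{The auxiliary functions.}
For $t\in J$ put $U(t)=\tilde u(\gamma(t))$, $V(t)=\tilde v(\gamma(t))$ and
\[
\Phi_k(t)=\frac{F_k(\gamma(t),U(t))-V(t)}{\eps_k},\qquad\Psi_k(t)=\nabla_zF_k(\gamma(t),U(t)).
\]
Outside $\gamma^{-1}(S)$ we have $V=\tilde F(\gamma,U)$. So $\Phi_k$ and $\Psi_k$ are bounded there, uniformly in $k$, by Proposition~\ref{fine}(i). By \eqref{sc2}, the pair $(\Phi_k,\Psi_k)$ differs there by at most $C/k$ from
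\[
\big(\tilde w_k^L-\eps_k^{-1}(\tilde v,0)\big)\circ\gamma .
\]
Since $s$ is monotone, the essential variation of this function on $J$ is at most $\Lambda_k^{L,R}(y)/\eps_{k+1}$. Extend its components by zero outside $J$, and multiply the first one by $\ell_k$. By \eqref{goodline}, Lemma~\ref{lln} applies to each component. As $\ell_k/k\to0$, it follows that for a.e.\ $t\in J$ the sequences
\begin{equation}\label{increments}
\ell_k\big(\Phi_k(t+\delta_k)-\Phi_k(t)\big)\qquad\text{and}\qquad\Psi_k(t+\delta_k)-\Psi_k(t)
\end{equation}
have Ces\`aro limit $0$. The finitely many $k$ with $t+\delta_k\notin J$ do not affect these limits.

\smallskip\noindent\emph{The error at one scale.}
Take such a $t$ in the interior of $J$ and write $t_k=t+\delta_k$. Discarding a null set, we may assume that $t$ and all $t_k$ lie outside $\gamma^{-1}(S)$ and, by \eqref{difff}, that
\[
\frac{U(t_k)-U(t)}{\delta_k}\to\dot U:=\frac{d\tD_\xi u}{d\mu}(\gamma(t)),\qquad
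\frac{V(t_k)-V(t)}{\delta_k}\to\dot V:=\frac{d\tD_\xi v}{d\mu}(\gamma(t)).
\]
On $B_R\times\overline B_L$ we have $|\nabla_z^2F_k|\le C/\eps_k$. Taylor's formula at $U(t_k)$ gives
\[
F_k(\gamma(t_k),U(t))=V(t_k)+\eps_k\Phi_k(t_k)-\Psi_k(t_k)\big(U(t_k)-U(t)\big)+O(\delta_k^2/\eps_k).
\]
Subtract $F_k(\gamma(t),U(t))=V(t)+\eps_k\Phi_k(t)$ and divide by $\delta_k$. Since $\delta_k/\eps_k\to0$, we find
\begin{multline*}
\Delta^{\mu,\xi}_{\delta_k}[F_k(\cdot,U(t))](\gamma(t))+\Psi_k(t)\dot U-\dot V\\
=\ell_k\big(\Phi_k(t_k)-\Phi_k(t)\big)-\big(\Psi_k(t_k)-\Psi_k(t)\big)\dot U+o(1).
\end{multline*}
By \eqref{increments} the right-hand side has Ces\`aro limit $0$. This is \eqref{cesaro} at $\gamma(t)$, and countably many intervals $J$ cover $I$.

Finally, take $\xi=e_i$ and let $N$ run through $N_j(x,\tilde u(x))$ in \eqref{cesaro}. The second term converges by the choice of $N_j$. Hence so does the first, and \eqref{diffuse} follows.
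\end{proof}

\begin{proof}[Proof of Corollary~\ref{dominated}]
By Lemma~\ref{vBV}, $v\in\BV$ for every $u$. Clearly $B=\nabla^*_zF$ satisfies $|B|\le M$. Put $\vartheta=\tD v-B(x,\tilde u)\tD u$ and $\mu=\sigma+|Du|$, so that $\vartheta\ll\mu$. We claim that $|\vartheta|\le\sigma$.

Fix $\xi$, and let $\sigma'=\int\sigma'_y\,dy$ be the part of $\sigma$ whose projection on $\xi^\perp$ is absolutely continuous. By \eqref{slice}, for a.e.\ $y$ we have $|DF(\cdot,q)_y|\le\sigma_y'$ for all $q\in\Q^h$. Hence
\[
|\tilde F(\gamma(t+\delta),z)-\tilde F(\gamma(t),z)|\le\sigma_y'\big((s(t),s(t+\delta)]\big)
\]
for all $z$, provided $\gamma(t),\gamma(t+\delta)\notin\NF$. The same bound holds for $F_k$. By \eqref{diffnu}, for $\mu$-a.e.\ $x$ we get $\limsup_N\sup_z|a_N^{\mu,\xi}(x,z)|\le d\sigma/d\mu(x)$. Then \eqref{cesaro}, along $N_j(x,\tilde u(x))$, gives $|\xi\cdot d\vartheta/d\mu|\le d\sigma/d\mu$ $\mu$-a.e. A countable dense set of directions proves the claim.

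Now \eqref{diffuse}, applied with the measure $\sigma$, shows that $\vartheta=\nabla^*_\sigma F(x,\tilde u)\sigma$. By the claim this density has norm at most $1$ $\sigma$-a.e. So we may take $A=\nabla^*_\sigma F$ where $|\nabla^*_\sigma F|\le1$, and $A=0$ elsewhere.
\end{proof}

\section{Proof of the classical formula}

To obtain a limit over all radii in Theorem~\ref{classical}(iii), without a doubling condition on $\mu$, we use the following trace inequality. Integrals over spheres refer to the inner trace.

\begin{lemma}\label{trace}
Let $f\in\BV(\R^n)$ and let $K$ be a Borel set. For $|\tD f|$-a.e.\ $x\in K$ there is $r_x>0$ with the following property. If $r<r_x$, and $w\in\BV(\R^n)$ has approximate limit $0$ at all points of $B_r(x)$ in
\[
K_x=\{y\in K\setminus S_f:\tilde f(y)=\tilde f(x)\},
\]
then $\int_{\partial B_r(x)}|w|\,d\Hn\le C_n|Dw|(B_r(x))$.
\end{lemma}
\begin{proof}
Let $G$ be the set of $x\in K\setminus S_f$ which lie on a $C^1$ graph $\Gamma$, over a coordinate hyperplane, such that $K_x\cap\Gamma$ has density one in $\Gamma$ at $x$. This set is the projection of a Borel set of pairs $(x,\Gamma)$, so it is analytic and $|Df|$-measurable. For a.e.\ $t$ the reduced boundary $\partial^*\{f>t\}$ is countably $\Hn$-rectifiable, and $\tilde f=t$ on it outside $S_f$. Hence $\Hn$-a.e.\ point of $(K\setminus S_f)\cap\partial^*\{f>t\}$ belongs to $G$. The coarea formula \cite[Theorem~3.40]{AFP} gives $|\tD f|(K\setminus G)=0$.

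Let $x\in G$. For small $r$, the set $\Gamma\cap B_r(x)$ is a graph of slope at most $1$ over its tangent plane, and $\Hn(K_x\cap\Gamma\cap B_{r/2}(x))\ge c_nr^{n-1}$. Let $\bar w$ be the mean of $w$ on $B_r(x)$. Let $\phi$ be a cutoff function supported in $B_r(x)$, equal to $1$ on $B_{r/2}(x)$, with $|\nabla\phi|\le4/r$. Integration along lines normal to the tangent plane and the Poincar\'e inequality give
\[
c_nr^{n-1}|\bar w|\le\sqrt2\,\big|D(\phi(w-\bar w))\big|(\R^n)\le C_n|Dw|(B_r(x)).
\]
We conclude with the trace inequality $\int_{\partial B_r(x)}|w-\bar w|\,d\Hn\le C_n|Dw|(B_r(x))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classical}]
Let $\Pi(x)$ be the orthogonal projection of $\R^h$ onto $(P(x)\R^n)^\perp$. The set $E$ and the maps $\Pi$, $\beta$ are Borel. By the theorems of Lusin and Egorov, it suffices to argue on a compact set $K\subset E$ on which $\tilde u$, $\Pi$, $\beta$ are continuous and
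\[
\tilde F(y,\tilde u(y)+\zeta)-\tilde v(y)-\beta(y)\zeta=o(|\zeta|)\qquad\text{for }\zeta\in P(y)\R^n,
\]
uniformly in $y\in K$. If (H1) is not assumed, let $M$ be a common Lipschitz constant of the functions $\tilde F(y,\cdot)$, $y\in K$, on an open ball containing $\tilde u(K)$. For $x\in K$, $z=\tilde u(x)$ and $\eta\in(0,1)$ put
\[
w=v-F(\cdot,z)-\beta(x)(u-z),\qquad g_\eta=\eta|u-z|+M|\Pi(x)(u-z)| .
\]
Each statement of the theorem amounts to saying that $w$ has derivative zero at $x$, in the corresponding sense. For $y\in K$ near $x$ and $\zeta=z-\tilde u(y)$ we have
\[
|\tilde w(y)|\le M|\Pi(y)\zeta|+|\beta(y)-\beta(x)||\zeta|+o(|\zeta|).
\]
By continuity on $K$, it follows that
\begin{equation}\label{onK}
|\tilde w|\le\tilde g_\eta\qquad\text{on $K\cap B_r(x)$, for $r$ small.}
\end{equation}

\smallskip\noindent(i) Take $\xi=e_i$. Both sides vanish $\mu$-a.e.\ on $Z$. Let $x=\gamma(t)\in K\setminus Z$, where $t$ is a density point of $\gamma^{-1}(K)$ at which \eqref{difff} holds for $u$ and $v$. Let $\delta\downarrow0$ with $\gamma(t+\delta)\in K$. Since $\Pi(x)P(x)=0$, \eqref{onK} gives $\limsup|\tilde w(\gamma(t+\delta))|/\delta\le\eta|P(x)|$. As $\tilde w(x)=0$ and $\eta$ is arbitrary, (i) follows.

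\smallskip\noindent(ii) Let $x$ be a density point of $K$ at which $u$ and $v$ are approximately differentiable. By (H1), $|w|\le2M|u-z|$ a.e. Hence
\[
\int_{B_r(x)}|w|\le\int_{B_r(x)}g_\eta+2M\int_{B_r(x)\setminus K}|u-z|\le\big(C_n\eta|P(x)|+o(1)\big)r^{n+1},
\]
and (ii) follows.

\smallskip\noindent(iii) Put $\mu_0=\sigma+|Du|$. Both sides vanish $\mu$-a.e.\ where $d\mu_0/d\mu=0$. Let $\mathcal F$ be the countable family formed by the components of $u$ and the functions $F(\cdot,q)$, $q\in\Q^h$. By lower semicontinuity, $\sigma$ is the least upper bound of the measures $|DF(\cdot,q)|$. Therefore, at $\mu$-a.e.\ remaining point $x\in K$, some $f\in\mathcal F$ has $dDf/d\mu(x)\ne0$. By Besicovitch's theorem we may also assume that
\begin{equation}\label{dens}
\mu_0(B_r(x)\setminus K)=o\big(\mu(B_r(x))\big).
\end{equation}
Define the seminorms
\[
T_r(\varphi)=\frac1{\mu(B_r(x))}\int_{\partial B_r(x)}|\varphi|\,d\Hn .
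\]

We first estimate $T_r(g_\eta)$. Apply Lemma~\ref{trace} to the countably many functions $\varphi=e\cdot u+cf$, with $e\in\Q^h$, $c\in\Q$, $f\in\mathcal F$. Outside a $\mu$-null set of points $x$, its conclusion holds for each such $\varphi$ with $dD\varphi/d\mu(x)\ne0$, and gives
\[
\limsup_{r\downarrow0}T_r(\varphi-\tilde\varphi(x))\le C_n\Big|\frac{dD\varphi}{d\mu}(x)\Big| .
\]
Fix $f\in\mathcal F$ with nonzero density at $x$. This inequality applies to $f$, and to $e\cdot u+cf$ for all small rational $c\ne0$. Subtracting and letting $c\to0$ we obtain
\[
\limsup_{r\downarrow0}T_r(e\cdot(u-z))\le C_n|e^TP(x)|
\]
for all $e\in\Q^h$, and then by density for all $e\in\R^h$. The right-hand side vanishes when $e$ is in the range of $\Pi(x)$. Hence $\limsup_rT_r(g_\eta)\le C\eta|P(x)|$.

Next consider $\chi=(|w|-g_\eta)^+$. By Lemma~\ref{vBV}, $|D\chi|\le C\mu_0$. By \eqref{onK}, for small $r$ the function $\chi$ has approximate limit $0$ on $K\cap B_r(x)$, so $|D\chi|(K\cap B_r(x))=0$. Lemma~\ref{trace}, for $f$ and $K$, together with \eqref{dens}, gives
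\[
T_r(\chi)\le C\,\frac{\mu_0(B_r(x)\setminus K)}{\mu(B_r(x))}\to0 .
\]
Since $|w|\le g_\eta+\chi$ and $\eta$ is arbitrary, $T_r(w)\to0$. By the Gauss--Green formula, $Dw(B_r(x))=o(\mu(B_r(x)))$, that is,
\[
\frac{D_xF(\cdot,z)(B_r(x))}{\mu(B_r(x))}\to\alpha(x).
\]
Finally, $|D^j_xF(\cdot,z)|\le\sigma\res\NF$ and $\NF\cap K=\emptyset$. By \eqref{dens} we can therefore replace $D_x$ with $\tD_x$.
\end{proof}

\end{document}
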